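\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newlist{romanlist}{enumerate}{1}
\setlist[romanlist]{label=\roman*),ref=(\roman*)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Renormalisation of the border-collision normal form in any number of dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $N$-dimensional border-collision normal form where one of its affine pieces has positive eigenvalues and the other has negative eigenvalues. We extend to every $N$ the division of the robust chaos region that Ghosh and Simpson obtained for $N=2$. In the $n^{\rm th}$ region the map has a chaotic attracting set with exactly $2^n$ connected components. The regions are explicit, and no smallness is assumed of the stable eigenvalues. For all $n\ge2$, and under an explicit dissipation condition for $n=0,1$, we show that off one boundary surface almost every orbit in the basin converges to a single attractor. This attractor has $2^n$ mixing components, dense periodic points, and a physical measure.
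\end{abstract}

\section{Introduction}
\label{sec:intro}

Continuous maps with two affine pieces describe, to leading order, what happens when a fixed point of a piecewise-smooth system meets a switching manifold \cite{Si16}. They are also among the few multi-dimensional maps for which chaos can be proved on explicit open sets of parameters. The dimension of such a map is dictated by the system being modelled, but most rigorous results concern the plane.

Our subject is the border-collision normal form \cite{NuYo92,Di03,Si16}
\begin{equation}
f_\xi(z)=\begin{cases} A_Lz+e_1, & x\le0,\\ A_Rz+e_1, & x\ge0,\end{cases}
\qquad
A_J=\begin{bmatrix} -a_1^J&1\\ \vdots&&\ddots\\ -a_{N-1}^J&&&1\\ -a_N^J&&&0\end{bmatrix}.
\label{eq:f}
\end{equation}
Here $N\ge2$, $x=x(z)$ is the first component of $z\in\R^N$, and $\xi\in\R^{2N}$ lists the $a_i^J$.

For $N=2$, Banerjee, Yorke, and Grebogi \cite{BaYo98} found a parameter region $\Phi_{\rm BYG}$ of robust chaos, and Glendinning and Simpson \cite{GlSi21} proved that chaos occurs there. Ghosh and Simpson \cite{GhSi22} then adapted the renormalisation of skew tent maps \cite{ItTa79} to cover $\Phi_{\rm BYG}$ by regions $\cR_n$ associated with chaotic Milnor attractors having $2^n$ components. They left open the uniqueness of the attractor, stronger notions of chaos, and the extension to higher dimensions. In \cite{GhSi22b} they proved Devaney chaos in part of each $\cR_n$. Other signs of the determinants were explored numerically in \cite{GhMc24}, and recent results on maximal and Conley attractors are in \cite{Ku26,BoOu26}. All of this work is planar.

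For general $N$ the closest result is that of \cite{GhSi24}. It gives an attractor with a positive Lyapunov exponent when $A_L$ and $A_R$ have unstable eigenvalues $\lambda>1$ and $-\mu<-1$ and all other eigenvalues have modulus at most $r$, where
\[
r(N-1)<\min\left\{\tfrac37\left(1-\tfrac1\lambda\right),\ \tfrac37\left(1-\tfrac1\mu\right),\ \tfrac1{10}\left(\tfrac1\lambda+\tfrac1\mu-1\right)\right\}.
\]
It does not address connected components or transitivity.

Here we carry out the renormalisation for every $N$. As in \cite{BaYo98,GhSi22}, and unlike \cite{GhSi24}, we prescribe the signs of the eigenvalues. In return, the existence of the attracting sets needs no further restriction on their size. We also prove mixing, Devaney chaos, and uniqueness within the basin, right up to the surfaces where the number of components doubles.

The planar proofs rest on triangles and areas. We replace these with three consequences of the sign condition: $A_L$ and $-A_R$ are non-negative in a common basis; the past of an orbit acts on its future through log-concave weights; and renormalisation preserves the condition while at least squaring the total size of the remaining eigenvalues.

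The results are stated in \S\ref{sec:results}. In \S\ref{sec:coords} we introduce two coordinate systems. We treat the renormalisation operator in \S\ref{sec:g} and construct the attracting sets in \S\ref{sec:attracting}. Then \S\ref{sec:Sigma} follows orbits that start on the switching manifold, and \S\ref{sec:segments} uses this to control line segments and prove mixing. Open questions are collected in \S\ref{sec:conc}.

\section{Main results}
\label{sec:results}

We write $f$ for $f_\xi$ when $\xi$ is understood, $f_L$ and $f_R$ for its pieces, and $\Sigma=\{x=0\}$. Also $x^+=\max(x,0)$ and $x^-=\min(x,0)$.

\subsection{The parameter regions $\Phi$ and $\Phi_{\rm BYG}$}

We identify $\xi$ with the pair of polynomials $P_J(t)=\det(I-tA_J)$, $J=L,R$. Let $\Phi$ be the set of $\xi$ for which
\[
P_L(t)=\prod_{j=1}^N(1-\lambda_jt),\qquad P_R(t)=\prod_{j=1}^N(1+\mu_jt),
\]
with $\lambda_1\ge\dots\ge\lambda_N>0$, $\mu_1\ge\dots\ge\mu_N>0$, and $\lambda_1,\mu_1>1$. Throughout,
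\[
\lambda=\lambda_1,\qquad \mu=\mu_1,\qquad \sigma=\sum_{j=2}^N(\lambda_j+\mu_j).
\]
For $\xi\in\Phi$ the map is invertible if $N$ is even and non-invertible if $N$ is odd; our proofs cover both cases. The map has a fixed point $X$ with $x(X)=1/P_R(1)>0$. If $\lambda_2<1$ it also has a saddle fixed point $Y$ with $x(Y)<0$. Define
\begin{equation}
\phi(\xi)=\prod_{j=2}^N\Big(1-\frac{\lambda_j}{\lambda}\Big)-\Big(1-\frac1\lambda\Big)\prod_{j=1}^N\Big(1+\frac{\mu_j}{\lambda}\Big),
\label{eq:phi}
\end{equation}
and $\Phi_{\rm BYG}=\{\xi\in\Phi\mid\phi(\xi)>0\}$. For $N=2$, $\lambda^3\phi$ is the function that defines the robust chaos region in \cite{GhSi22}, where it is also assumed that $\lambda_2,\mu_2<1$.

\subsection{The renormalisation operator and the division of parameter space}

Define $g(\xi)=(\tilde P_L,\tilde P_R)$ by
\begin{equation}
\tilde P_L(t^2)=P_R(t)P_R(-t),\qquad
\tilde P_R(t^2)=\tfrac12\big[P_L(t)P_R(-t)+P_L(-t)P_R(t)\big].
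\label{eq:g}
\end{equation}
These are the polynomials of $A_R^2$ and $A_RA_L$ (Lemma \ref{le:conj}), so for $N=2$ we recover the operator of \cite{GhSi22}. The point $\xi^*=(1-t,1+t)$ is fixed by $g$. Following \cite{GhSi22}, let $\zeta_n=\phi\circ g^n$ and
\[
\cR_n=\{\xi\in\Phi\mid\zeta_n(\xi)>0,\ \zeta_{n+1}(\xi)\le0\}.
\]

\begin{theorem}
\label{th:Rn}
For every $N\ge2$ we have $g(\Phi)\subset\Phi$. The $\cR_n$ are mutually disjoint, have non-empty interior, and satisfy
\[
\bigcup_{n\ge2}\cR_n\subset\Phi_{\rm BYG}\subset\bigcup_{n\ge0}\cR_n .
\]
As $n\to\infty$, the values of $\lambda-1$, $\mu-1$, and $\sigma$ on $\cR_n$ are $O(2^{-n})$, uniformly in $N$. In particular $\cR_n\to\{\xi^*\}$.
\end{theorem}

\subsection{A chaotic attracting set with $2^n$ connected components}

A set $K$ is {\em invariant} if $f(K)=K$. A compact invariant set is {\em attracting} if the iterates of some neighbourhood of it converge to it uniformly. Such a set has arbitrarily small compact forward invariant neighbourhoods. Its {\em basin} consists of the points whose forward orbits converge to it. Lyapunov exponents are defined by one-sided directional derivatives, as in \cite{GhSi22}, and $\cF$ denotes the substitution $(L,R)\mapsto(RR,LR)$.

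\begin{theorem}
\label{th:attracting}
Let $N\ge2$, $n\ge0$, and $\xi\in\cR_n$. Then $f_\xi$ has an attracting set $\cA_n(\xi)$ with exactly $2^n$ connected components, which it permutes cyclically. Moreover,
\begin{romanlist}
\item near each component, $f_\xi^{2^n}$ is affinely conjugate to $f_{g^n(\xi)}$ near $\cA_0(g^n(\xi))$,
\item $\cA_n(\xi)$ contains a periodic solution $\gamma_n$ with itinerary $\cF^n(R)$,
\item every point has a Lyapunov exponent of at least $\ln\min(\lambda,\mu)>0$, and
\item if $n=0$, the basin consists of all points whose forward orbits are bounded and do not converge to $Y$.
\end{romanlist}
\end{theorem}

\subsection{Mixing and the behaviour of typical orbits}

An attracting set need not be indecomposable. To locate the attractor inside it we use the condition
\begin{equation}
\sigma\le\frac14,\qquad\text{or}\qquad \sigma<1\ \text{ and }\ \kappa:=\frac1{\mu^2}+\frac1{\lambda(\mu+\sigma)}<1 .
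\label{eq:H}
\end{equation}

\begin{theorem}
\label{th:mixing}
Let $N\ge2$ and $\xi\in\cR_n$ with $\zeta_{n+1}(\xi)<0$. Suppose $g^n(\xi)$ satisfies \eqref{eq:H}. This is automatic if $n\ge2$, or if $n=1$ and $\sigma(\xi)\le\frac12$. Let $\Lambda={\rm cl}(W^u(\gamma_n))$. Then
\begin{romanlist}
\item $\Lambda$ has exactly $2^n$ connected components, and $f_\xi^{2^n}$ is topologically mixing on each,
\item periodic points are dense in $\Lambda$, and
\item there is an ergodic probability measure $\nu$ with support $\Lambda$ such that Lebesgue almost every $z$ in the basin of $\cA_n(\xi)$ satisfies $\omega(z)=\Lambda$ and $\frac1k\sum_{j<k}\delta_{f^j(z)}\to\nu$.
\end{romanlist}
\end{theorem}

Thus $f_\xi$ is chaotic on $\Lambda$ in the sense of Devaney \cite{BaBr92}, and $\Lambda$ is the only Milnor attractor in the basin. Already in one dimension mixing fails where $\zeta_{n+1}=0$, as the tent map of slope $\sqrt2$ shows.

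For $N=2$, the hypotheses of \cite[Theorem 2.2]{GhSi22b} imply $\sigma<1$ and $\mu^{-2}+(\lambda\mu)^{-1}<1$, hence \eqref{eq:H}. By \eqref{eq:zeta1} below, their second inequality fails on a neighbourhood of the surface $\zeta_1=0$. The alternative $\sigma\le\frac14$ is what allows us to reach this surface.

\section{Changes of coordinates}
\label{sec:coords}

\subsection{Recognising the normal form}

The following is a special case of the usual derivation of \eqref{eq:f} \cite{Di03,Si16}.

\begin{lemma}
\label{le:normal}
Let $\ell\ne0$ be a linear functional. Let $F$ be continuous and equal to $B_Lz+b$ where $\ell\le0$ and $B_Rz+b$ where $\ell\ge0$. Suppose $B_L$ and $B_R$ have no common eigenvalue. Then an affine change of coordinates with $x=\ell$ turns $B_L$ and $B_R$ into companion matrices and $b$ into $\varrho e_1$. If $Z$ is a fixed point of $B_Jz+b$, then $\varrho=\det(I-B_J)\ell(Z)$.
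\end{lemma}

\begin{proof}
The matrices agree on $\ker\ell$, so no eigenvector of $B_L$ is annihilated by $\ell$. Hence $(B_L,\ell)$ is observable and can be put in companion form with $\ell=x$. Then $B_R$ differs from $B_L$ only in its first column. A translation within $\Sigma$ removes the last $N-1$ components of $b$. Summing the components of the fixed point equation gives $\varrho$.
\end{proof}

If $\varrho\ne0$, division by $\varrho$ gives \eqref{eq:f}, with the pieces exchanged if $\varrho<0$.

\subsection{A basis in which $A_L$ and $-A_R$ are non-negative}

Pairs of matrices that differ by rank one are known to admit complementary triangular forms \cite{BaHo88}. For $\xi\in\Phi$ these forms are non-negative. Let $u_i=\lambda_i+\mu_{N+1-i}$. Let $a$ be upper triangular with $a_{ii}=\lambda_i$ and $a_{ij}=u_i$ for $j>i$. Let $r$ be lower triangular with $r_{ii}=\mu_{N+1-i}$ and $r_{ij}=u_i$ for $j<i$. All columns of $a+r$ are equal, so by Lemma \ref{le:normal} there is a basis in which
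\[
A_L=a,\qquad A_R=-r,\qquad x(v)=v_1+\dots+v_N .
\]
We use the $\ell^1$ norm of this basis. A vector $v\ne0$ is {\em unstable} if $v\ge0$ or $v\le0$, and then $\|v\|=|x(v)|$. An {\em unstable segment} is a line segment of positive length with such a direction.

The column sums of $a$ increase from $\lambda$ to $\lambda+\sigma$, and those of $r$ decrease from $\mu+\sigma$ to $\mu$. The first row of $a$ has entries at least $\lambda$, and the last row of $r$ has entries at least $\mu$. Hence unstable vectors map to unstable vectors, and
\begin{equation}
\begin{aligned}
\|A_Lv\|&\ge\lambda\|v\|, & \|A_RA_Lv\|&\ge\lambda(\mu+\sigma)\|v\|,\\
\|A_Rv\|&\ge\mu\|v\|, & \|A_LA_Rv\|&\ge\mu(\lambda+\sigma)\|v\|.
\end{aligned}
\label{eq:expand}
\end{equation}
The last basis vector spans the eigenspace of $A_R$ for $-\mu$.

\begin{lemma}
\label{le:split}
Suppose $\sigma<1$. There is a constant $C$ with the following properties. Let $T_0,T_1,\ldots\in\{f_L,f_R\}$ have linear parts $B_0,B_1,\ldots$, let $B^{(k)}=B_{k-1}\cdots B_0$, and let $v$ be an unstable unit vector.
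\begin{romanlist}
\item Every $w$ can be written as $cv+w^s$ with $\|B^{(k)}w^s\|\le C\sigma^k\|w\|$ for all $k\ge0$.
\item $\|B^{(k)}v'\|\le C\|B^{(k)}v\|$ for every unstable unit vector $v'$.
\item If $\|T_k(z_k)-z_{k+1}\|\le\delta$ for all $k\ge0$, there is a sequence with $z^*_{k+1}=T_k(z_k^*)$, $z_0^*\in z_0+\R v$, and $\|z_k^*-z_k\|\le C\delta$.
\end{romanlist}
\end{lemma}

\begin{proof}
Let $a_i$ and $a_j$ be columns of $a$ with $i<j$. Then $a_j-a_i\ge0$ has norm $t\le\sigma$, and $\|a_i\|\le\lambda+\sigma-t$. Thus $\|a_i\wedge a_j\|\le(\lambda+\sigma-t)t\le\lambda\sigma$. So $a$ multiplies norms of bivectors by at most $\lambda\sigma$, and likewise $r$ by at most $\mu\sigma$. With \eqref{eq:expand},
\[
\|B^{(k)}v\wedge B^{(k)}w\|\le\sigma^k\|B^{(k)}v\|\,\|w\|.
\]
Choose $c_k$ so that $w_k=B^{(k)}(w-c_kv)$ has $x(w_k)=0$. The linear map $p\wedge q\mapsto x(p)q-x(q)p$ has norm at most $2$, so $\|w_k\|\le2\sigma^k\|w\|$. Hence
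\[
(c_{k+1}-c_k)B^{(k+1)}v=B_kw_k-w_{k+1}=O(\sigma^k\|w\|).
\]
Since $\|B^{(k)}v\|$ increases with $k$, the $c_k$ converge, and summing gives (i) with $c=\lim c_k$. Part (ii) is (i) with $w=v'$.

For (iii), use (i) at time $j\ge1$ to write $T_{j-1}(z_{j-1})-z_j=d_jB^{(j)}v+w_j^s$, and put
\[
z_k^*=z_k+\sum_{1\le j\le k}B_{k-1}\cdots B_jw_j^s-\sum_{j>k}d_jB^{(k)}v .
\]
Both sums are $O(\delta)$ by (i) and \eqref{eq:expand}.
\end{proof}

\subsection{Coordinates that record the past}

In this subsection $\lambda_2<1$. Define positive numbers $h_j$ and $b_j$ by
\[
H(t)=\prod_{j=2}^N\frac{1+\mu_jt}{1-\lambda_jt}=\sum_{j\ge0}h_jt^j,\qquad
(1+\mu t)H(t)=1+\sum_{j\ge0}b_jt^{j+1}.
\]
So $h_0=1$, $h_1=\sigma$, $b_j=h_{j+1}+\mu h_j$, and $b_0=\mu+\sigma$. A convolution of non-negative log-concave sequences without internal zeros is log-concave \cite{St89}. Hence both coefficient sequences are log-concave, which gives
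\begin{equation}
h_{i+j}\le h_ih_j,\qquad b_{j+1}\le\sigma b_j,\qquad b_{i+j}\le b_{i-1}b_j\qquad(i\ge1,\ j\ge0).
\label{eq:logconcave}
\end{equation}

Let $M$ and $M_R$ be the companion matrices of size $N-1$ with eigenvalues $\lambda_2,\dots,\lambda_N$ and $-\mu_2,\dots,-\mu_N$, and let $d=(M-M_R)e_1$. Then $H(t)=1+te_1^{\sf T}(I-tM)^{-1}d$. For $w\in\R^{N-1}$ put $q_j=e_1^{\sf T}M^jw$ and $m_j=q_{j+1}+\mu q_j$. With primes denoting images, consider the map
\begin{equation}
x'=1+\lambda x^--b_0x^+-m_0,\qquad w'=Mw+dx^+ .
\label{eq:model}
\end{equation}
It satisfies $q_j'=q_{j+1}+h_{j+1}x^+$ and $m_j'=m_{j+1}+b_{j+1}x^+$. Let
\[
\eta=\frac1{\lambda-1},\quad \beta=\sum_{j\ge0}\frac{b_j}{\lambda^{j+1}},\quad
U=x+\eta-\sum_{j\ge0}\frac{m_j}{\lambda^{j+1}},\quad V=x+q_0-\frac1{1+\mu}.
\]
Substitution gives
\begin{equation}
U'=\lambda U-\lambda(1+\beta)x^+,\qquad V'=-\mu V+(\lambda+\mu)x^- .
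\label{eq:UV}
\end{equation}

The left piece of \eqref{eq:model} is block triangular, with the eigenvalues of $A_L$ and fixed point $(-\eta,0)$. In the coordinates $(V,w)$ the right piece is block triangular with diagonal blocks $-\mu$ and $M_R$. So Lemma \ref{le:normal} applies, with $\varrho=\prod_{j\ge2}(1-\lambda_j)>0$. Thus \eqref{eq:model} is affinely conjugate to $f_\xi$, with $x$ rescaled by a positive constant. We identify the two maps, and rescale the norm accordingly.

Since $1+\beta=(1+\mu/\lambda)H(1/\lambda)$, equation \eqref{eq:phi} shows that
\begin{equation}
\phi(\xi)\text{ has the sign of }\eta-\beta .
\label{eq:sign}
\end{equation}
The point $(1,0)$, which is the first kink of $W^u(Y)$, maps to $U=\lambda(\eta-\beta)$. So $\phi=0$ is where this kink lands on the stable subspace $U=0$ of $Y$.

Call $(x,w)$ {\em admissible} if there are $s_1,s_2,\ldots\ge0$, finitely many non-zero, with
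\[
w=\sum_{i\ge1}s_iM^{i-1}d,\qquad \sum_{i\ge1}b_{i-1}s_i\le1-x .
\]
Then $q_j=\sum_ih_{i+j}s_i$ and $m_j=\sum_ib_{i+j}s_i$. One may think of $s_i$ as the value of $x^+$ that occurred $i$ steps earlier. Let $\cK$ be the closure of the set of admissible points.

\begin{lemma}
\label{le:K}
The set $\cK$ is convex and forward invariant. There are $C$ and $\rho<1$ with $\dist(f^k(z),\cK)\le C\rho^k\dist(z,\cK)$, so $\cK$ contains every compact invariant set. On $\cK$, for all $j\ge0$,
\begin{gather}
0\le q_j\le h_jq_0,\quad q_0\le\frac{\sigma(1-x)}{b_0},\quad 0\le m_{j+1}\le\sigma m_j,\quad m_0\le\sigma(1-x),
\label{eq:Kbounds}\\
U\circ f_R\ge\lambda(\eta-\beta).
\label{eq:UfR}
\end{gather}
\end{lemma}

\begin{proof}
Convexity is clear. Let $(\hat x,\hat w)$ be admissible with sequence $s$, and let $(x_k,w_k)$ be any orbit. By \eqref{eq:model}, for $k\ge1$ the point
\[
\big(x_k+m_{k-1}(w_0-\hat w),\ w_k-M^k(w_0-\hat w)\big)
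\]
is admissible with sequence $(x_{k-1}^+,\dots,x_0^+,s_1,s_2,\ldots)$. This gives forward invariance and the distance estimate, for any $\rho\in(\lambda_2,1)$.

The bounds \eqref{eq:Kbounds} hold term by term, by \eqref{eq:logconcave} and $b_{i-1}\ge h_i(1+\mu/\sigma)$. Finally,
\begin{equation}
U\circ f_R=\lambda\Big(\eta-\beta x-\sum_{j\ge0}\lambda^{-j-1}m_j\Big),
\label{eq:UR}
\end{equation}
and $m_j\le b_j(1-x)$ by \eqref{eq:logconcave}. So the sum is at most $\beta(1-x)$, which gives \eqref{eq:UfR}.
\end{proof}

\section{Dynamics of the renormalisation operator}
\label{sec:g}

Tildes denote quantities evaluated at $g(\xi)$. The first proof is the argument behind the Hermite--Biehler theorem.

\begin{proposition}
\label{pr:g}
If $\xi\in\Phi$ then $g(\xi)\in\Phi$, and
\[
\tilde\lambda_j=\mu_j^2,\qquad \tilde\mu\ge\lambda\mu+(\lambda+\mu)\sigma,\qquad \tilde\sigma\le\sigma^2 .
\]
\end{proposition}

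\begin{proof}
The first identity is immediate. For $y>0$, $\tilde P_R(-y^2)$ is the real part of $\prod_j(1-{\rm i}\lambda_jy)(1-{\rm i}\mu_jy)$. So it is a positive multiple of $\cos\Theta(y)$, where
\[
\Theta(y)=\sum_{j=1}^N\big(\arctan\lambda_jy+\arctan\mu_jy\big)
\]
increases from $0$ to $N\pi$. Hence $\tilde P_R$ has $N$ negative roots, and $\tilde\mu_k=y_k^{-2}$ where $\Theta(y_k)=(k-\frac12)\pi$. By subadditivity, $\Theta(y)\ge\arctan\lambda y+\arctan\mu y+\arctan\sigma y$. The right side equals $\frac\pi2$ when $y^{-2}=\lambda\mu+(\lambda+\mu)\sigma$, which bounds $\tilde\mu$.

Let $\Theta_0$ be $\Theta$ without its $j=1$ terms, and let $\Theta_0(\hat y_k)=(k-\frac12)\pi$ for $k<N$. Since $\Theta_0>\Theta-\pi$, we have $y_{k+1}>\hat y_k$. The even part of $\prod_{j\ge2}(1-\lambda_jt)(1-\mu_jt)$ is $\prod_k(1+t^2/\hat y_k^2)$. So $\sum_k\hat y_k^{-2}$ is the second elementary symmetric function $E$ of the $2N-2$ summands of $\sigma$. Therefore $\tilde\sigma\le\sum_{j\ge2}\mu_j^2+E\le\sigma^2$.
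\end{proof}

\begin{lemma}
\label{le:phi}
Let $\xi\in\Phi$.
\begin{romanlist}
\item If $\phi(\xi)\ge0$, then $\lambda_2<1$ and $(\lambda-1)(\mu+\sigma-1)<1$.
\item If $(\lambda-1)(\mu-1)+\lambda\sigma<1$, then $\phi(\xi)>0$.
\item If $\zeta_1(\xi)<0$ and $\sigma<1$, then $\mu^2(\lambda+\sigma)>\lambda+\mu$.
\end{romanlist}
\end{lemma}

\begin{proof}
If $\phi\ge0$, then \eqref{eq:phi} gives $1-\lambda_2/\lambda>1-1/\lambda$ and $(1-1/\lambda)(1+(\mu+\sigma)/\lambda)<1$. This is (i). The hypothesis of (ii) says $(1-1/\lambda)(1+\mu/\lambda)<1-\sigma/\lambda$, and
\[
1-\frac\sigma\lambda\le\prod_{j\ge2}\frac{1-\lambda_j/\lambda}{1+\mu_j/\lambda}.
\]
For (iii), $P_R(-1/\mu)=0$ gives $\tilde P_R(\mu^{-2})=\frac12P_L(-1/\mu)P_R(1/\mu)$. Hence
\begin{equation}
\zeta_1(\xi)=\prod_{j=2}^N\Big(1+\frac{\mu_j}\mu\Big)\Bigg[\prod_{j=2}^N\Big(1-\frac{\mu_j}\mu\Big)-\Big(1-\frac1{\mu^2}\Big)\prod_{j=1}^N\Big(1+\frac{\lambda_j}\mu\Big)\Bigg].
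\label{eq:zeta1}
\end{equation}
So $\zeta_1<0$ implies $(1-\mu^{-2})(1+\lambda/\mu)>1-\sigma/\mu$, which rearranges to (iii).
\end{proof}

\begin{lemma}
\label{le:zeta2}
If $\zeta_2(\xi)\ge0$, then $\tilde\mu<1.62$, $\sigma<0.31$, $\zeta_1(\xi)>0$, and $\zeta_0(\xi)>0$.
\end{lemma}

\begin{proof}
Lemma \ref{le:phi}(i) at $g^2(\xi)$ and Proposition \ref{pr:g} give $(\tilde\mu^2-1)(\tilde\lambda\tilde\mu-1)<1$. That is, $\tilde\lambda<\tilde\mu/(\tilde\mu^2-1)$, so $\tilde\mu<1.62$. Proposition \ref{pr:g} also gives
\begin{equation}
\max(\lambda\mu,\,1+2\sigma)<\tilde\mu .
\label{eq:bymu}
\end{equation}
Hence $\lambda,\mu<1.62$, $\sigma<0.31$, $\tilde\sigma<0.1$, and $\tilde\lambda<\tilde\mu^2$. Using this last bound for $\tilde\mu\le1.34$, and the earlier bound on $\tilde\lambda$ otherwise, we get $\tilde\lambda<1.8$. Now Lemma \ref{le:phi}(ii) applies at $g(\xi)$ because $0.8\cdot0.62+0.18<1$, and at $\xi$ because $0.62^2+1.62\cdot0.31<1$.
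\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Rn}]
By Lemma \ref{le:zeta2} and induction, if $n\ge2$ and $\zeta_n\ge0$ then $\zeta_j>0$ for all $j<n$. This gives disjointness and the first inclusion.

By Proposition \ref{pr:g}, $\ln(\lambda\mu^2)$ at least doubles under $g$. Where $\zeta_2\ge0$ it is less than $2\ln1.62<1$. So for $n\ge2$,
\begin{equation}
\zeta_n(\xi)\ge0\quad\Longrightarrow\quad\ln(\lambda\mu^2)<2^{2-n}.
\label{eq:rate}
\end{equation}
Thus every $\xi\in\Phi$ has $\zeta_n(\xi)<0$ for large $n$, which gives the second inclusion. For $\xi\in\cR_n$ with $n\ge3$, applying \eqref{eq:rate} to $g(\xi)$ gives $\ln\tilde\mu<2^{2-n}$. The rate then follows from \eqref{eq:bymu}.

Finally, fix $\lambda=\mu$ and let $\sigma\to0$. Then $\zeta_j\to2\lambda^{-2^j}-1$. So if $\sqrt2<\lambda^{2^n}<2$ and the other eigenvalues are small and distinct, $\xi$ is an interior point of $\cR_n$ with $\zeta_{n+1}<0$.
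\end{proof}

\section{Construction of the attracting sets}
\label{sec:attracting}

\subsection{A connected attracting set}

The set $\Omega$ below takes the place of the triangle of \cite{GlSi21}. For planar Lozi maps, the resulting attracting set corresponds to the one studied in \cite{BoOu26}.

\begin{proposition}
\label{pr:A}
Let $\xi\in\Phi_{\rm BYG}$, $U_0=\lambda(\eta-\beta)$, and $\Omega=\cK\cap\{U\ge U_0\}$. Then $\Omega$ is compact, convex, and forward invariant. The set $\cA=\bigcap_{k\ge0}f^k(\Omega)$ is a connected attracting set that contains $X$ but not $Y$. Its basin consists of the points whose forward orbits are bounded and do not converge to $Y$.
\end{proposition}

\begin{proof}
We have $\lambda_2<1$ by Lemma \ref{le:phi}, and $U_0>0$ by \eqref{eq:sign}. On $\cK$ we have $U-\eta\le x\le1$. Since $q_0,\dots,q_{N-2}$ determine $w$, \eqref{eq:Kbounds} shows that $\cK\cap\{U\ge c\}$ is compact for every $c$.

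A step with $x\le0$ multiplies $U$ by $\lambda$. By \eqref{eq:UfR}, a step with $x\ge0$ gives
\begin{equation}
U(f(z))\ge U_0-C\dist(z,\cK).
\label{eq:Ustep}
\end{equation}
So $\Omega$ is forward invariant and contains $X$, while $U(Y)=0$. The set $\cA$ is connected because it is a nested intersection of compact connected sets.

Let $O=\{\dist(\cdot,\cK)<\ee,\ U>U_0/2\}$ with $\ee$ small. By Lemma \ref{le:K} and \eqref{eq:Ustep}, orbits from $O$ keep $U>U_0/2$. They satisfy $\dist(f^k(z),\cK)\to0$ and $U(f^k(z))\ge U_0-o(1)$, uniformly in $z$. So the sets $f^k(O)$ are uniformly bounded and accumulate on an invariant subset of $\Omega$, which lies in $\cA$. Thus $\cA$ is attracting.

By the same estimates, an orbit with infinitely many points in $x\ge0$ enters $O$. Any other bounded orbit eventually follows $f_L$, and so converges to $Y$.
\end{proof}

\subsection{The second iterate}

Let $F=f_R\circ f$. This map has two pieces, and it equals $f^2$ wherever $x\circ f\ge0$.

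\begin{lemma}
\label{le:conj}
Let $\xi\in\Phi$ with $\mu_2<1$. Then $F$ is affinely conjugate to $f_{g(\xi)}$. The conjugacy multiplies $x$ by a negative constant and sends $X$ to $\tilde Y$.
\end{lemma}

\begin{proof}
The pieces of $F$ have matrices $A_RA_L$ and $A_R^2$. Write $A_L=A_R+pe_1^{\sf T}$. Then $P_L(t)/P_R(t)=1-te_1^{\sf T}(I-tA_R)^{-1}p$, whose even part is
\[
1-t^2e_1^{\sf T}(I-t^2A_R^2)^{-1}A_Rp=\frac{\det(I-t^2A_RA_L)}{\det(I-t^2A_R^2)} .
\]
So the two matrices have polynomials $\tilde P_R$ and $\tilde P_L$. By Proposition \ref{pr:g} they share no eigenvalue. Lemma \ref{le:normal} applies with $\varrho=\det(I-A_R^2)\,x(X)=P_R(-1)<0$.
\end{proof}

We must also show that the relevant orbits of $F$ are orbits of $f^2$. The planar proof does this by locating a triangle. Here it follows from the signs of a Laurent series.

\begin{lemma}
\label{le:lift}
Let $\xi\in\Phi$ with $\mu_2<1$. If $z\ne X$ lies on a bounded two-sided orbit of $F$, then $x(z)<x(X)<x(f(z))$.
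\end{lemma}

\begin{proof}
Write the orbit as $(z_{2k})_{k\in\mathbb Z}$, and put $z_{2k+1}=f(z_{2k})$ and $x_k=x(z_k)$. Let $y_k=-x_k^-$ for even $k$ and $y_k=0$ for odd $k$. Then
\[
z_{k+1}=A_Rz_k+e_1+(A_R-A_L)e_1y_k .
\]
Regard $t$ as the delay operator on sequences. Eliminating all but the first component gives $P_R(t)(x+y)=1+P_L(t)y$. Since $P_R$ has no zero on $|t|=1$, the unique bounded solution is $x+y=x(X)+(P_L/P_R)(t)\,y$, with the quotient expanded on that circle. There
\[
\frac{P_L(-t)}{P_R(-t)}=-\frac{\prod_{j\ge1}(1+\lambda_jt)}{\prod_{j\ge2}(1-\mu_jt)}\sum_{l\ge1}(\mu t)^{-l}=-\sum_{j\in\mathbb Z}c_jt^j,
\]
and every $c_j$ is positive. Hence
\[
x_k+y_k=x(X)+\sum_{j\in\mathbb Z}(-1)^{j+1}c_jy_{k-j}.
\]
The sequence $y$ is not zero, as otherwise the orbit would be $X$. So the sum is negative for even $k$ and positive for odd $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:attracting}]
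A one-sided directional derivative of $f^k$ in direction $v$ is $v$ multiplied by $k$ matrices from $\{A_L,A_R\}$. So (iii) follows from \eqref{eq:expand}. For $n=0$ the rest is Proposition \ref{pr:A}, with $\cA_0=\cA$ and $\gamma_0=X$.

Now let $\xi\in\cR_{n+1}$ and assume the result for $g(\xi)\in\cR_n$. By Lemma \ref{le:zeta2} or by definition, $\zeta_1(\xi)>0$. So $\mu_2^2=\tilde\lambda_2<1$. The set $\cA_n(g(\xi))$ does not contain $\tilde Y$, since for $n\ge1$ it contains no fixed point. By Lemma \ref{le:conj} it corresponds to an attracting set $S$ of $F$, with $X\notin S$ and $2^n$ cyclically permuted components.

By Lemma \ref{le:lift}, $S\subset\{x<x(X)\}$ and $f(S)\subset\{x>x(X)\}$. So $f^2=F$ near $S$. Near $f(S)$ we have $f=f_R$, an affine bijection that takes $f(S)$ onto $S$. Therefore $\cA_{n+1}(\xi)=S\cup f(S)$ is an attracting set with $2^{n+1}$ cyclically permuted components, and (i) holds. The conjugacy reverses the sign of $x$ and every second point has $x>0$, so itineraries transform by $\cF$. This gives (ii).
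\end{proof}

\section{Orbits that start on the switching manifold}
\label{sec:Sigma}

Until the last paragraph of \S\ref{sec:segments}, and except in Lemma \ref{le:escape}, we assume that $\phi(\xi)>0>\zeta_1(\xi)$ and that \eqref{eq:H} holds. We distinguish two cases:
\[
\text{(A)}\quad\kappa<1;\qquad\qquad\text{(B)}\quad\kappa\ge1\text{ and }\sigma\le\tfrac14 .
\]
In case (B), $\mu^{-2}+\mu^{-1}>1$, so $\mu<1.62$ and $\mu^2<2.62$.

\subsection{The first four iterates}

By \eqref{eq:UV}, the hyperplane $V=0$ is the stable subspace $E^s(X)$.

\begin{lemma}
\label{le:V}
If $z\in\cK$ and $x(z)\le0$, then $V(z)<0$. Consequently every orbit starting in $\cK\cap E^s(X)$ stays in $x>0$ and converges to $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:Kbounds}, $V\le\frac{\mu x+\sigma}{\mu+\sigma}-\frac1{1+\mu}$. This is negative for $x\le0$ because $\sigma<1$. Hence $f=f_R$ on $\cK\cap E^s(X)$, and this set is forward invariant.
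\end{proof}

\begin{lemma}
\label{le:tips}
Let $z\in\cK\cap\Sigma$ and $x_k=x(f^k(z))$. Then $x_1\ge1-\sigma>0$. In case (B) also $x_2<0$, and if $x_3\ge0$ then $x_4>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Kbounds}, $x_1=1-m_0\ge1-\sigma$. Assume (B), and put $\ee=\mu-1$, $\tau=\lambda\ee$, and
\[
y=\ee(1-\sigma)-\frac{\sigma^3}{b_0},\qquad Q=\lambda b_0y-\ee-\sigma+\mu^2\sigma(1-\sigma).
\]
We first show that $Q>0$. Lemma \ref{le:phi}(iii) gives $\tau>\mu(1-\mu/4)/(\mu+1)$, which exceeds $0.36$ on $1\le\mu\le1.62$. Lemma \ref{le:phi}(i) gives $\tau+\lambda\sigma<1+\ee+\sigma$. Using $b_0(1-\sigma)=1-\sigma^2+\ee(1-\sigma)$ and $\mu^2\ge1+2\ee$,
\begin{align*}
Q&\ge\tau-\ee+\tau\ee(1-\sigma)+2\ee\sigma(1-\sigma)-\sigma^2(1+\tau+\lambda\sigma)\\
&>\tau-\ee+\tfrac34\tau\ee+\big[\ee\sigma(2-3\sigma)-\sigma^2(2+\sigma)\big].
\end{align*}
The bracket is concave in $\sigma$, so it is at least $\min\big(0,\frac5{16}\ee-\frac9{64}\big)$. If this minimum is $0$, then $Q>0$ because $\tau>\ee$. Otherwise
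\[
Q>\tau-\tfrac{11}{16}\ee+\tfrac34\tau\ee-\tfrac9{64}.
\]
The right side is affine in $\ee\in[0,\tau]$, and positive at both ends because $\tau>0.36$. So $Q>0$. Since $\mu^2\sigma-\sigma=\sigma(\mu+1)\ee\le\ee$, it follows that $y>0$.

Now, with $q_j$ and $m_j$ evaluated at $z$, \eqref{eq:model} and \eqref{eq:Kbounds} give
\[
x_2=1-b_0x_1-m_1=1-b_0+\mu b_0q_0+\sigma q_1-q_2\le1-b_0+(\mu b_0+\sigma^2)\frac\sigma{b_0}=-y .
\]
Therefore $x_3=1+\lambda x_2-b_1x_1-m_2$. If $x_3\ge0$, then
\[
x_4=1-b_0x_3-b_2x_1-m_3=1-b_0-\lambda b_0x_2+(b_0b_1-b_2)x_1+b_0m_2-m_3 .
\]
Here $b_0m_2\ge m_3$ and $b_0b_1-b_2\ge\mu b_1\ge\mu^2\sigma$. So $x_4\ge Q>0$.
\end{proof}

\subsection{Escape beyond the surface $\phi=0$}

The next lemma will be applied to $g(\xi)$. Its proof is a feedback argument. An orbit that passes close to $Y$ forgets its past, so it produces a fold that passes closer still.

\begin{lemma}
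\label{le:escape}
Let $\xi\in\Phi$ with $\phi(\xi)<0$, $\lambda\le2.62$, and $\sigma\le\frac1{16}$. There is no compact connected set whose forward iterates are uniformly bounded and all meet $\Sigma$.
\end{lemma}

\begin{proof}
Suppose there is, and let $K$ be the set of accumulation points of the iterates. It is compact and invariant, so $K\subset\cK$. Since $U'\le\lambda U$, we have $U\ge0$ on $K$. Let $z\in K$ minimise $U$, and put $u=U(z)$. Taking a Hausdorff limit of iterates gives a connected set $G\subset K$ that contains $z$ and meets $\Sigma$.

For any $p\in K\cap\Sigma$ we have $x(f(p))=1-m_0(p)>0$. So by \eqref{eq:UR}, and since $\beta>\eta$,
\begin{equation}
u\le U(f^2(p))\le\lambda\big(\eta-\beta(1-m_0(p))\big)<\lambda\eta\,m_0(p).
\label{eq:upper}
\end{equation}

Suppose $k\ge1$ and $x(f^j(z))<0$ for all $j<k$. The function $\max_{j<k}x\circ f^j$ is negative at $z$ and non-negative on $\Sigma$, so it vanishes at some $\hat z\in G$. Points of $K\cap\Sigma$ map into $x>0$, so the maximum is attained at $j=k-1$. Thus $p=f^{k-1}(\hat z)\in\Sigma$. Each step with $x\le0$ increases $x$ by at most $1$, so $1-x(\hat z)\le k$. By \eqref{eq:Kbounds},
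\begin{equation}
m_0(p)=m_{k-1}(\hat z)\le k\sigma^k .
\label{eq:forget}
\end{equation}
If this happened for every $k$, then \eqref{eq:upper} would give $u\le\lambda(\eta-\beta)<0$.

So there is a first $k\ge0$ with $x(f^k(z))\ge0$. Then $1-x(z)\le k+1$, and
\[
\lambda^ku=U(f^k(z))\ge\eta-\sum_{j\ge0}\frac{m_{j+k}(z)}{\lambda^{j+1}}\ge\eta\big(1-(k+1)\sigma^{k+1}\big).
\]
If $k\ge1$, then \eqref{eq:upper} and \eqref{eq:forget} give $1<\lambda k(\lambda\sigma)^k+(k+1)\sigma^{k+1}$. If $k=0$, then \eqref{eq:upper} with $m_0(p)\le\sigma$ gives $1<\lambda\sigma+\sigma$. Both are false, since $\lambda\sigma<0.17$.
\end{proof}

\section{Iterates of unstable segments}
\label{sec:segments}

Let $|\cdot|$ denote length. Fix a short segment $J\subset E^u(X)\cap\{x>0\}$ centred at $X$. It is an unstable segment, and $\Lambda={\rm cl}\bigcup_kf^k(J)\subset\cA$. Fix a compact forward invariant neighbourhood $\cN$ of $\cA$ in the basin. By Lemma \ref{le:tips} we can take $\cN$ so small that points of $\cN\cap\Sigma$ have $x_1>0$ and, in case (B), $x_2<0$.

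Suppose a segment crosses $\Sigma$ and its image lies in $x>0$. By \eqref{eq:expand}, its two parts are expanded over two steps by factors whose reciprocals sum to at most $\kappa$. If also its second image lies in $x<0$, then over three steps the sum is at most
\begin{equation}
\kappa_3=\frac{\lambda^{-1}+\mu^{-1}}{\mu(\lambda+\sigma)}<\frac1\lambda<1,
\label{eq:kappa3}
\end{equation}
by Lemma \ref{le:phi}(iii).

\subsection{Every unstable segment meets the stable manifold of $X$}

Growing segments until they cross a stable manifold is the method of Misiurewicz \cite{Mi80}, also used in \cite{GlSi21,GhSi22b}. Case (B) is where the growth alone is not enough.

\begin{proposition}
\label{pr:cross}
Every unstable segment $\alpha\subset\Omega$ has an interior point whose forward orbit avoids $\Sigma$ and converges to $X$. For all large $k$, $\alpha$ has a subsegment $\alpha_k$ whose first $k$ iterates avoid $\Sigma$, such that $f^k(\alpha_k)\to J$.
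\end{proposition}

\begin{proof}
Let $\Gamma_k=f^k(\alpha)$, a polygonal curve made of unstable segments. We claim that $V$ takes both signs on some $\Gamma_k$. Suppose not. If $\Gamma_k$ meets $\Sigma$, then by Lemma \ref{le:V} and \eqref{eq:UV} some point of $\Gamma_{k+1}$ has $V>0$. So $V\ge0$ on $\Gamma_{k+1}$, and $\Gamma_{k+1}\subset\{x>0\}$.

Consider a straight piece of $\Gamma_k$. If it does not cross $\Sigma$, its image is longer by a factor at least $\min(\lambda,\mu)$. If it does, $\Gamma_{k+2}$ has a straight piece at least $1/\kappa$ times as long. In case (A) this produces arbitrarily long segments in $\Omega$, which is impossible.

In case (B), suppose $\Gamma_k$ meets $\Sigma$ but $\Gamma_{k+2}$ does not. Then $\Gamma_{k+2}\subset\{x<0\}$ by Lemma \ref{le:tips}, and \eqref{eq:kappa3} gives growth over three steps. Hence for some $k$ there are points $p\in\Gamma_k\cap\Sigma$ and $p'\in\Gamma_{k+2}\cap\Sigma$. Then $\Gamma_{k+3}\subset\{x>0\}$, so Lemma \ref{le:tips} gives
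\[
x(f^2(p'))<0<x(f^4(p)).
\]
Thus $\Gamma_{k+4}$ meets $\Sigma$. By induction every $\Gamma_{k+2j}$ meets $\Sigma$ and equals $F^j(\Gamma_k)$. But $g(\xi)$ has $\phi<0$, $\tilde\lambda=\mu^2<2.62$, and $\tilde\sigma\le\frac1{16}$. This contradicts Lemmas \ref{le:conj} and \ref{le:escape}, and proves the claim.

The linear part of $V$ is a left eigenvector of $r$ for its simple dominant eigenvalue $\mu$. Since $x(r^kv)\ge\mu^kx(v)$ for $v\ge0$, it is non-zero and of one sign on the non-zero vectors $v\ge0$. When a vertex of $\Gamma_k$ is created, the two adjacent pieces leave it in directions $-av$ and $-rv$ with $v\ge0$. These have the same sign, so near the vertex both pieces are mapped by the same matrix, and the property persists. Hence $V$ has a strict local extremum at every vertex.

So $V$ changes sign at an interior point of a straight piece, where $\Gamma_k$ crosses $E^s(X)$ transversally. The earlier orbit of this point avoids $\Sigma$ because it is not a vertex. The later orbit avoids $\Sigma$ and converges to $X$ by Lemma \ref{le:V}. Since $f_R$ is a hyperbolic affine map, the last statement follows.
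\end{proof}

\subsection{Most pieces are long}

The next estimate is a growth lemma of the type in \cite{Ch99}. Cut an unstable segment $\alpha$ at the points that lie on $\Sigma$ at one of the times $0,\dots,k-1$. On each resulting piece $f^k$ is affine. Let $Z_k(\alpha)$ be the sum of the reciprocals of its expansion factors. Clearly the sets
\begin{equation}
\{z\in\alpha:|x(f^k(z))|<\ee\},\qquad\{z\in\alpha:\text{the piece of $z$ has image shorter than }\ee\}
\label{eq:badsets}
\end{equation}
have measure at most $2\ee Z_k(\alpha)$.

\begin{lemma}
\label{le:growth}
There are $C$ and $\theta<1$ such that $Z_k(\alpha)\le C(\theta^k+|\alpha|)$ for all $k$ and all unstable segments $\alpha\subset\cN$.
\end{lemma}

\begin{proof}
Let $\theta^3<1$ be the largest of $1/\lambda$, $1/\mu$, and $\kappa$ in case (A) or $\kappa_3$ in case (B). By compactness there is $\ell_0>0$ such that any segment in $\cN$ that meets $\Sigma$ and has length at most $\ell_0$ has its image in $x>0$ and, in case (B), its second image in $x<0$. So for any $\alpha$ with $|\alpha|\le\ell_0$ there is $j\in\{1,2,3\}$ for which $f^j(\alpha)$ consists of one or two segments $\alpha_i$, with expansion factors $E_i$ satisfying $\sum1/E_i\le\theta^3$. For $k\ge3$,
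\[
Z_k(\alpha)=\sum_iZ_{k-j}(\alpha_i)/E_i,\qquad|\alpha|=\sum_i|\alpha_i|/E_i .
\]
A longer segment can be divided into at most $2|\alpha|/\ell_0$ short ones, and this does not decrease $Z_k$. By induction, $Z_k(\alpha)\le4\theta^{k-2}+D_k|\alpha|$, where $D_k=0$ for $k\le2$ and $D_k=D_{k-1}+8\theta^{k-2}/\ell_0$. The $D_k$ are bounded.
\end{proof}

\subsection{A zero-one law}

We now use a form of Hopf's argument; compare \cite{Yo85,Ch99}. Call a Borel subset $E$ of the basin {\em saturated} if $f^{-1}(E)=E$, and if $z\in E$ and $\|f^k(z)-f^k(z')\|\to0$ imply $z'\in E$.

\begin{proposition}
\label{pr:zeroone}
A saturated set has full measure in every unstable segment in $\cN$, or measure zero in every one.
\end{proposition}

\begin{proof}
Suppose $E$ has positive measure in some unstable segment. We first find unstable segments converging to $J$ in which the density of $E$ tends to $1$.

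Near a density point, take a subsegment in which the complement of $E$ has density less than $\delta$. By Lemma \ref{le:growth} and \eqref{eq:badsets}, for large $k$ at least half of it lies in pieces whose images have length at least a fixed $\ell_1>0$. In one of these images the complement has density less than $2\delta$. Let $\delta\to0$ and $k\to\infty$. A subsequence of these images converges to an unstable segment $\alpha\subset\cA$. The subsegments $\alpha_k$ of Proposition \ref{pr:cross} avoid $\Sigma$ for $k$ steps, so they persist under small changes of $\alpha$. A diagonal argument gives the required segments.

Now suppose the complement of $E$ also has positive measure in some unstable segment. It too is saturated. So for arbitrarily small $\delta$ there are unstable segments $\alpha$ and $\alpha'$ within $\delta$ of $J$, such that $E$ has density above $1-\delta$ in $\alpha$ and below $\delta$ in $\alpha'$.

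Let $G$ be the set of $z\in\alpha$ that are at least $\ee$ from the ends of $\alpha$ and satisfy $|x(f^k(z))|\ge\ee\sigma^k$ for all $k\ge0$. By Lemma \ref{le:growth} and \eqref{eq:badsets}, we can fix $\ee>0$, independently of $\delta$, so that $|G|\ge|J|/2$.

For $z\in G$, apply Lemma \ref{le:split}(i) to the itinerary of $z$, the direction of $\alpha'$, and a vector of norm at most $2\delta$ from $z$ to $\alpha'$. This gives a point $z^*$ on the line through $\alpha'$. Under the affine pieces used by $z$, its $k^{\rm th}$ iterate is within $2C\delta\sigma^k$ of $f^k(z)$. For small $\delta$ it follows that $z^*\in\alpha'$, that $z^*$ has the same itinerary as $z$, and that $|x(f^k(z^*))|\ge\frac12|x(f^k(z))|$ for all $k$. In particular $z\in E$ implies $z^*\in E$.

Distinct points $z_1,z_2\in G$ have different itineraries, by \eqref{eq:expand} and boundedness. At the first time $k$ where these differ, the $x$-values have opposite signs. So
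\[
\|f^k(z_1^*)-f^k(z_2^*)\|\ge\tfrac12\|f^k(z_1)-f^k(z_2)\|,
\]
and Lemma \ref{le:split}(ii) gives $\|z_1^*-z_2^*\|\ge\|z_1-z_2\|/(2C)$. Therefore $|E\cap\alpha'|\ge|E\cap G|/(2C)$. The left side tends to $0$ with $\delta$ and the right side does not, a contradiction.
\end{proof}

\subsection{Arguments leading to a proof of Theorem \ref{th:mixing}}

\begin{proof}[Proof of Theorem \ref{th:mixing}]
First let $n=0$. The set $\Lambda$ is connected because it is the closure of an increasing union of connected sets.

(i) Let $O_1$ and $O_2$ be open sets that meet $\Lambda$. Then $O_1\cap\Lambda$ contains an unstable segment $\alpha$, and $O_2$ contains $f^j(z)$ for some $z\in J$. By Proposition \ref{pr:cross}, $\dist(z,f^k(\alpha))\to0$. So $f^{k+j}(\alpha)$ meets $O_2$ for all large $k$.

(ii) Let $O$ be an open set that meets $\Lambda$, and choose a segment $\alpha\subset J$ with $f^j(\alpha)\subset O$. Take $p\in\alpha$ as in Proposition \ref{pr:cross}. Its forward orbit and its preimages in $J$ form a sequence $(p_i)_{i\in\mathbb Z}$ that tends to $X$ in both directions and is bounded away from $\Sigma$.

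Repeat the block $p_{-k},\dots,p_k$ periodically. The errors tend to $0$ as $k\to\infty$. For large $k$, Lemma \ref{le:split}(iii) gives a point $z^*\in J$ whose orbit under $f$ stays close to this sequence and has its periodic itinerary. Let $T$ be the corresponding affine branch of $f^{2k+1}$. The vectors $T^{i+1}(z^*)-T^i(z^*)$ are bounded, so by Lemma \ref{le:split}(i) and \eqref{eq:expand} they decay exponentially. Hence $T^i(z^*)$ converges to a periodic point of $f$. This point lies in $\Lambda$, and its orbit visits $O$ if $k$ is large.

(iii) Let $\mathfrak m_\alpha$ denote normalised length on a segment $\alpha$. Let $\nu$ be a weak limit point of $\frac1k\sum_{j<k}f^j_*\mathfrak m_J$. It is invariant and supported in $\Lambda$. Each of these averages has the form $\int\mathfrak m_\alpha\,dP_k(\alpha)$, with $P_k$ a probability measure on unstable segments in $\Lambda$. By Lemma \ref{le:growth} and \eqref{eq:badsets}, $P_k(|\alpha|<\ee)=O(\ee)$ uniformly in $k$. So the $P_k$ are tight, and $\nu$ has the same form.

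In particular ${\rm supp}\,\nu$ contains an unstable segment. By Proposition \ref{pr:cross} it contains $J$, and so equals $\Lambda$.

Let $\psi$ be a continuous function. The set where its time average exists is saturated. By Birkhoff's theorem it has full measure in some unstable segment, hence in all of them by Proposition \ref{pr:zeroone}. The sets where the average exceeds a given number are also saturated. So the average equals one constant almost everywhere on every unstable segment in $\cN$. Thus $\nu$ is ergodic and the constant is $\int\psi\,d\nu$. Likewise $\{z:\omega(z)\subset\Lambda\}$ is saturated and contains $J$, so it has full measure in every such segment.

Now use a countable dense set of functions $\psi$, and apply Fubini's theorem along lines parallel to an unstable vector. For almost every $z$ in the interior of $\cN$, the time averages converge to $\nu$ and $\Lambda={\rm supp}\,\nu\subset\omega(z)\subset\Lambda$. This extends to the basin because preimages of null sets are null.

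Finally let $n\ge1$. The above applies to $g^n(\xi)$. The affine conjugacies of Theorem \ref{th:attracting}(i) take $X$ to the points of $\gamma_n$, and transfer all three statements to $f_\xi$, with $\nu$ averaged over the $2^n$ components. By Proposition \ref{pr:g}, $\sigma(g^n(\xi))\le\sigma(\xi)^{2^n}$. This is at most $\frac14$ if $\sigma(\xi)\le\frac12$, and for $n\ge2$ we have $\sigma(\xi)<0.31$ by Lemma \ref{le:zeta2}.
\end{proof}

\section{Discussion}
\label{sec:conc}

We have shown that the component-doubling structure of \cite{GhSi22} does not depend on the topology of the plane. In every dimension it is generated by the polynomial operator \eqref{eq:g} and the single function \eqref{eq:phi}. The bound $\tilde\sigma\le\sigma^2$ explains why no dissipation assumption is needed for $n\ge2$: a map that can be renormalised twice has already become strongly dissipative.

Three questions remain. First, in the parts of $\cR_0$ and $\cR_1$ not covered by \eqref{eq:H} we obtain only the attracting set of Theorem \ref{th:attracting}. For $N=2$ the area argument of \cite{GhSi22} still gives a Milnor attractor there when $|\det A_R|<1$, and we have no analogue of it for $N>2$. Second, for $n=0$ Theorem \ref{th:mixing} describes almost every bounded orbit, but for $n\ge1$ we have not excluded further attractors outside the basin of $\cA_n$. Third, for complex eigenvalues or eigenvalues of mixed sign, \eqref{eq:g} still describes the second iterate, but \eqref{eq:UfR} can fail. The boundaries between the regions need then not be given by $\zeta_n=0$.

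\end{document}
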